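\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheoremstyle{named}{.75em}{.8em}{}{}{}{}{\newline}
{\thmnumber{#2. }{\scshape\thmname{#1}}\thmnote{ -- {\sffamily #3}}}
\theoremstyle{named}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Ass}{\mathbf{Ass}}
\newcommand{\op}{\mathrm{op}}
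\newcommand{\To}{\longrightarrow}
\newcommand{\Bcyc}{\mathrm{Bar}^{\mathrm{cyc}}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Arc}{Arc}

\title{From gaps on the circle to topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrade defined invariants of $E_n$-algebras as derived coends against spaces
of embeddings, and showed that the invariant given by the circle is topological
Hochschild homology. We give a short, elementary proof of that theorem.

Marking gaps between intervals embedded in the circle produces a simplicial
right module. Forgetting the gaps compares it with the module of the circle,
and forgetting the embedding compares it with the cyclic bar construction. The
fibres of the first map are chains of simplices. Those of the second are convex.
\end{abstract}

\maketitle

\section*{Introduction}

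In his thesis \cite{Andrade}, Andrade associates an object $\T^1(A;N)$ to a
parallelized $n$-manifold $N$ and an $E_n$-algebra $A$. It is a model for what
is now called factorization homology. The concluding theorem of the thesis is a
natural zig-zag of weak equivalences
\[ \T^1(A;S^1)\simeq THH(A) \]
for associative ring spectra $A$. This text proves it directly from the
definitions.

Embed $k$ intervals in $S^1=\RR/\ZZ$ and unroll the circle. The result is a
periodic row of arcs on the line, separated by gaps. Let $X_p(k)$ consist of
such an embedding together with gaps
\[ g_0\leq g_1\leq\cdots\leq g_p\leq g_0+1. \]
For a fixed embedding, the choices of gaps form a contractible simplicial set.
On the other hand, the gaps divide the $k$ arcs between $g_p-1$ and $g_p$ into
$p+1$ ordered blocks, and so describe a multiplication
$A^{\otimes k}\to A^{\otimes(p+1)}$. Omitting a gap joins two blocks, exactly as
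a face of the cyclic bar construction does. For fixed blocks, the positions of
the arcs form a convex set. These two contractibility statements and the Yoneda
lemma are the whole proof.

The argument applies in every symmetric monoidal simplicial model category with
cofibrant unit, and arrives at the homotopy colimit of the cyclic bar
construction. In symmetric spectra this is always equivalent to the geometric
realization, so the theorem holds as stated in \cite{Andrade}. In an arbitrary
model category, that last step uses the hypothesis that the unit of $A$ is a
cofibration. The original proof uses it too, and we show by an example that it
cannot be dropped in that generality.

\subsection*{Bibliographic references and influences}

Andrade's proof writes the coend as a homotopy colimit along a Grothendieck
construction. By way of sticky configurations and stratified spaces, it
identifies the indexing category with the paracyclic category of
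\cite{Elmendorf}, with an initial object adjoined. It then uses the cofinality of
$\Delta^\op$ in that category. Lurie proves the corresponding result for
topological chiral homology in \cite[5.5.3.11]{Lurie}, and Ayala and Francis
deduce it from their excision theorem in \cite{AF1}.

The shortest earlier route that we know follows Andrade's outline in
$\infty$-categories. It combines the computation of the $\infty$-category of
discs over $S^1$ in \cite[\S1.1]{AF2} with the cofinality theorem
\cite[B.3]{NS}. Closest in method is the work of Blumberg, Hill, and Mandell
\cite[\S5]{BHM}. They obtain a finer, equivariant comparison through a zig-zag
of right modules, using an auxiliary operad and arcs of length zero. The proof
below uses a single simplicial module over the original PROP. It needs no
excision, no Grothendieck construction or computation of its mapping spaces, no
cofinality theorem, and no comparison of embeddings with configurations.

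Several ingredients are borrowed. Ordering the lifts of a configuration to $\RR$
is the basic device of \cite[chapter 4]{Andrade} and \cite{AF2}. Resolving a
space by choices of walls is a standard technique; see \cite{Segal} and
\cite{GRW}. The complex $K$ in proposition \ref{prop:gaps} is the universal
cover of a standard cyclic set of Dwyer, Hopkins, and Kan \cite{DHK}, and its
contractibility also underlies the cofinality theorem. Describing the Hochschild
complex by representable modules over the associative PROP appears in the work
of Pirashvili and Richter \cite{PR}. Our contribution is the module $X_\bullet$,
which links these ingredients by two strict maps.

\section*{Summary}

Sections \ref{sec:terminology} and \ref{sec:invariant} recall the two objects to
be compared, and list the general facts about homotopy colimits that we use. No
result of \cite{Andrade} is assumed. Section \ref{sec:gaps} constructs
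$X_\bullet$. Sections \ref{sec:circle} and \ref{sec:ass} treat the two forgetful
maps, and section \ref{sec:THH} deduces the theorem.

\section{Basic terminology}\label{sec:terminology}

\begin{convention}[model category]
Throughout, $C$ is a symmetric monoidal simplicial model category with cofibrant
unit. As usual, its product $\otimes$ preserves colimits in each variable and
satisfies the pushout-product axiom. The main example is the category of
symmetric spectra of \cite{HSS}.
\end{convention}

\begin{notation}[associative PROP]
We identify $k\in\NN$ with the set $\{0,\ldots,k-1\}$. A morphism $k\to l$ in
$\Ass$ is a function with a total order on each fibre. The fibres of a composite
are ordered lexicographically. A monoid $A$ in $C$ corresponds to an
$\Ass$-algebra $\underline A:\Ass\to C$, with $\underline A(k)=A^{\otimes k}$,
which multiplies the factors in each fibre in the given order.
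\end{notation}

\begin{notation}[cyclic bar construction]\label{not:cyclic}
The functor $c:\Delta^\op\to\Ass$ has $c_p=\{0,\ldots,p\}$ and the following
structure maps out of $c_p$:
\begin{itemize}[label=-,topsep=0pt]
\item for $i<p$, $d_i$ is the monotone surjection with ordered fibre $(i,i+1)$
over $i$;
\item $d_p$ fixes $0,\ldots,p-1$ and has ordered fibre $(p,0)$ over $0$;
\item $s_i$ is the monotone injection which misses $i+1$.
\end{itemize}
The cyclic bar construction is $\Bcyc(A)=\underline A\circ c$, and
$THH(A)=|\Bcyc(A)|$.
\end{notation}

\begin{observation}[standard facts]
All homotopy colimits are taken along $\Delta^\op$ by the Bousfield--Kan formula.
We use the following facts about simplicial objects $Y$ in a simplicial model
category. For the first three see \cite[\S\S15.8, 15.11, 18.5, 18.7]{Hirschhorn},
and for the last see \cite[\S4.5]{Riehl}.
\begin{enumerate}[label=(H\arabic*),topsep=0pt]
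\item\label{H1} On degreewise cofibrant objects, $\hocolim$ takes cofibrant
values and preserves weak equivalences.
\item\label{H2} The natural map $\hocolim Y\to|Y|$ is a weak equivalence if $Y$
is Reedy cofibrant. In simplicial sets, pointed or not, every $Y$ is Reedy
cofibrant.
\item\label{H3} The realization of a bisimplicial set is its diagonal. A map of
bisimplicial sets which is a weak equivalence for each fixed value of one of the
indices induces a weak equivalence of diagonals.
\item\label{H4} If an augmentation $Y\to Y_{-1}$ admits an extra degeneracy, then
$|Y|\to Y_{-1}$ is a weak equivalence.
\end{enumerate}
\end{observation}

\section{The invariant of the circle}\label{sec:invariant}

We write out the definitions of \cite[chapters 5, 8, 9]{Andrade} in dimension one,
for the trivial structure group.

\begin{definition}[augmented embeddings]
Let $N$ be $l\times\RR$ or $S^1=\RR/\ZZ$. An \emph{augmented embedding}
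$k\times\RR\to N$ is a smooth embedding $e$ together with a homotopy
$\gamma_u:k\times\RR\to(0,\infty)$ from the derivative $\gamma_0=e'$ to
$\gamma_1=1$. We use the weak $C^1$-topology for $e$ and the compact-open topology
for $\gamma$. Composition is given by
\[ (e,\gamma_u)\circ(h,\delta_u)=\big(e\circ h,\ (\gamma_u\circ h)\cdot\delta_u\big). \]
From now on we leave $\gamma$ out of the notation.

Let $\E(k,l)$ and $M(k)$ be the singular simplicial sets of the spaces of augmented
embeddings of $k\times\RR$ into $l\times\RR$ and into $S^1$, respectively. Then $\E$
is a simplicial category, and $M$ is a \emph{right module}, that is, a simplicial
functor from $\E^\op$ to simplicial sets. In \cite{Andrade} they are called
$S\E^1_1$ and $S\E^1_1[S^1]$. The functor
\[ \omega:\E\To\Ass \]
takes the induced map on components and orders each fibre from left to right.
\end{definition}

The conventions here lose no generality. Any parallelized circle is isomorphic to
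some $\RR/\ell\ZZ$, and the period plays no role below. The right-to-left version
of $\omega$ is obtained by conjugating all embeddings with $x\mapsto-x$.

\begin{notation}[intervals in the line]
Let $V$ be the space of augmented embeddings $\RR\to\RR$. The group $\ZZ$ acts on
it by translation of the target, $a\mapsto a+n$. For $a,b\in V$, write $a<b$ if
$a(x)<b(y)$ for all $x,y\in\RR$.
\end{notation}

\begin{lemma}[convexity]\label{lem:convex}
For $k\geq1$, the following subspaces of $V^k$ are contractible:
\[ P_k=\{b_1<\cdots<b_k\},\qquad Q_k=\{b_1<\cdots<b_k<b_1+1\}. \]
Consequently, each map $\omega:\E(k,l)\to\Ass(k,l)$ is a weak equivalence.
\end{lemma}
\begin{proof}
A smooth map $\RR\to\RR$ with positive derivative is an embedding. Hence $V$ is cut
out of a topological vector space of pairs $(e,\gamma)$ by the convex conditions
$\gamma>0$, $\gamma_0=e'$, $\gamma_1=1$. The inequalities defining $P_k$ and $Q_k$
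are also convex conditions. They hold when $b_n$ is an increasing diffeomorphism
onto $(\frac{n-1}{k},\frac nk)$, augmented by the linear homotopy. So both spaces
are convex and non-empty.

The preimage of $f\in\Ass(k,l)$ is the singular set of the product of the spaces
$P_{|f^{-1}(j)|}$, over the non-empty fibres of $f$.
\end{proof}

\begin{definition}[the invariant]
Fix an objectwise cofibrant $\Ass$-algebra $\underline A$ in $C$. For a right module
$R$, the two-sided bar construction of $R$, $\E$, and $\underline A\circ\omega$ is
\[ B_n(R)=\coprod_{k_0,\ldots,k_n}
\big(R(k_n)\times\E(k_{n-1},k_n)\times\cdots\times\E(k_0,k_1)\big)\otimes\underline A(k_0). \]
We abbreviate the derived coend by
\[ \Phi(R)\coloneqq R\otimes^{\mathsf L}_{\E}(\underline A\circ\omega)
   =\hocolim B_\bullet(R). \]
(The indexing category in \cite{Andrade} is an equivalent copy of $\Delta^\op$.)
The invariant of the circle is
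$\T^1(\underline A\circ\omega;S^1)\coloneqq\Phi(M)$.
\end{definition}

\begin{observation}[properties of $\Phi$]\label{obs:Phi}
Weak equivalences and homotopy colimits of right modules are understood objectwise.
Since each $\underline A(k_0)$ is cofibrant, \ref{H1} shows that $\Phi$ takes
cofibrant values and preserves weak equivalences. By its formula, $\Phi$ preserves
colimits and tensors with simplicial sets. It therefore commutes with homotopy
colimits up to natural isomorphism.
\end{observation}

\begin{lemma}[Yoneda]\label{lem:yoneda}
Composing morphisms and applying $\underline A$ gives a weak equivalence
\[ \varepsilon:\Phi\big(\Ass(\omega-,m)\big)\To\underline A(m) \]
which is natural in $m\in\Ass$ and in $\underline A$.
\end{lemma}
\begin{proof}
Naturality is clear. By \ref{lem:convex} and \ref{obs:Phi}, it suffices to show that
the composite $\Phi(\E(-,m))\to\underline A(m)$ is a weak equivalence. This map is
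induced by the augmentation of $B_\bullet(\E(-,m))$, which has the extra degeneracy
that inserts $\mathrm{id}_m$. Each latching map of the bar construction is a coproduct of
maps $j\otimes\underline A(k_0)$, where $j$ is the inclusion of the strings containing
an identity of $\E$. So the bar construction is Reedy cofibrant, and \ref{H2} and
\ref{H4} apply.
\end{proof}

\section{Arcs and gaps}\label{sec:gaps}

\begin{definition}[arcs]
Let $e=(e_t)_{t\in\Delta^q}$ be a $q$-simplex of $M(k)$. An \emph{arc} of $e$ with
\emph{label} $i\in k$ is a singular simplex $a:\Delta^q\to V$ whose reduction modulo
$\ZZ$ is the restriction of $e$ to $\{i\}\times\RR$. We write $\Arc(e)$ for the set of
arcs.
\end{definition}

\begin{observation}[order of the arcs]\label{obs:order}
As $\Delta^q\times\RR$ is simply connected, the arcs with a given label form one free
$\ZZ$-orbit. If $a,b$ are distinct arcs, then $a_t(x)-b_t(y)$ never vanishes, by
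injectivity of $e_t$ and uniqueness of lifts. Its sign is thus independent of
$(t,x,y)$, and this orders $\Arc(e)$ totally.

For any arc $a$, the arcs $b$ with $a\leq b<a+1$ carry each label exactly once. So for
$k>0$ we can list the arcs in increasing order as $(a_n)_{n\in\ZZ}$, with
$a_{n+k}=a_n+1$.
\end{observation}

We record a gap by the set of arcs to its left.

\begin{definition}[gaps]
For $k>0$, a \emph{gap} of $e$ is a non-empty proper initial segment of $\Arc(e)$. For
$k=0$ there is one gap, the empty set. Gaps are ordered by inclusion, and $\ZZ$ acts
on them by translation.
\end{definition}

\begin{construction}[the simplicial right module $X_\bullet$]\label{con:X}
Define
\[ X_p(k)_q\coloneqq\big\{(e;g_0,\ldots,g_p)\ :\ e\in M(k)_q,\quad
   g_0\leq\cdots\leq g_p\leq g_0+1\text{ gaps of }e\big\}. \]
In the variable $p$, faces omit a gap and degeneracies repeat one. In the variable $q$,
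a simplicial operator restricts the family $e$. This induces an equivariant order
isomorphism on arcs, and hence on gaps.

Let $h\in\E(l,k)_q$. Each arc $b$ of $e\circ h$ is the composite of a component of $h$
with a unique arc $h_*b$ of $e$, namely the arc whose image contains that of $b$. The
map
\[ h_*:\Arc(e\circ h)\To\Arc(e) \]
is weakly increasing and $\ZZ$-equivariant. The preimage of a gap is therefore an
initial segment which, for any arc $b$ and large $n$, contains $b-n$ and omits $b+n$.
So it is a gap, and we set
\[ (e;g_0,\ldots,g_p)\cdot h\coloneqq(e\circ h;\ h_*^{-1}g_0,\ldots,h_*^{-1}g_p). \]
We have $(h\circ h')_*=h_*h'_*$, and $h_*$ commutes with restriction of families. Thus
$X_\bullet$ is a simplicial object in right modules.
\end{construction}

\section{Relation to the module of the circle}\label{sec:circle}

\begin{proposition}[forgetting the gaps]\label{prop:gaps}
The augmentation $(e;g_0,\ldots,g_p)\mapsto e$ induces a weak equivalence of right
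modules
\[ \pi:\hocolim X_\bullet\To M. \]
\end{proposition}
\begin{proof}
By \ref{H2} and \ref{H3}, it suffices to fix $k$ and $q$ and show that the map from the
simplicial set $X_\bullet(k)_q$ to the discrete set $M(k)_q$ has contractible fibres.
For $k=0$ the fibre is a point. For $k>0$, observation \ref{obs:order} identifies it
with the simplicial set of integer sequences
\[ n_0\leq\cdots\leq n_p\leq n_0+k. \]
This is the ordered simplicial complex $K$ whose simplices are the non-empty subsets of
$\ZZ$ of diameter at most $k$.

Let $K[r,s]$ be the full subcomplex on the vertices $r,\ldots,s$. For $s>r$, it is
obtained from $K[r,s-1]$ by attaching the simplex $\{\max(r,s-k),\ldots,s\}$ along its
non-empty face opposite to $s$. By induction $K[r,s]$ is contractible, and hence so is
$K=\bigcup_s K[-s,s]$.
\end{proof}

\section{Relation to the associative PROP}\label{sec:ass}

\begin{construction}[blocks]
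Given $(e;g_0,\ldots,g_p)\in X_p(k)_q$, put $g_{-1}\coloneqq g_p-1$, so that
$g_{-1}\leq g_0$. The set $g_p\setminus g_{-1}$ contains exactly one arc with each
label. It is divided into the consecutive, possibly empty, \emph{blocks}
\[ \beta_r\coloneqq g_r\setminus g_{r-1},\qquad 0\leq r\leq p. \]
Let $\lambda(e;g_0,\ldots,g_p)\in\Ass(k,c_p)$ be the morphism whose fibre over $r$
consists of the labels of the arcs in $\beta_r$, read from left to right.
\end{construction}

\begin{proposition}[forgetting the embedding]\label{prop:blocks}
This defines a map of simplicial right modules
\[ \lambda:X_\bullet\To\Ass(\omega-,c_\bullet) \]
which is a weak equivalence in each degree $p$.
\end{proposition}
\begin{proof}
Restricting the family $e$ does not change the value of $\lambda$. Acting by
$h\in\E(l,k)_q$ replaces each block by its preimage under $h_*$. The arcs in that
preimage are ordered first by the arc of $e$ containing them. Within one arc of $e$,
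which is an increasing map, they are ordered as their labels are in the fibre of
$\omega(h)$. This is the composition rule of $\Ass$, so $\lambda$ is a map of right
modules.

Omitting $g_i$ for $i<p$ concatenates $\beta_i$ and $\beta_{i+1}$. Omitting $g_p$
changes $g_{-1}$ to $g_{p-1}-1$, so the new zeroth block is $\beta_p-1$ followed by
$\beta_0$. Repeating $g_i$ inserts an empty block after $\beta_i$. These are the
structure maps listed in \ref{not:cyclic}, so $\lambda$ is simplicial.

It remains to see that the preimage in $X_p(k)$ of each $f\in\Ass(k,c_p)$ is
contractible. For $k=0$ it is a point. For $k>0$, we claim that listing the arcs
$b_1<\cdots<b_k$ of $g_p\setminus g_{-1}$ gives an isomorphism from this preimage to the
singular set of $Q_k$. Lemma \ref{lem:convex} then finishes the proof.

To construct the inverse, let $i_1,\ldots,i_k$ be the concatenation of the ordered fibres
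$f^{-1}(0),\ldots,f^{-1}(p)$. Given a singular simplex $(b_1,\ldots,b_k)$ of $Q_k$,
define $e$ on $\{i_n\}\times\RR$ to be $b_n$ modulo $\ZZ$. Extend the list to all
$n\in\ZZ$ by $b_{n+k}=b_n+1$. The inequalities defining $Q_k$ say that $b_n<b_{n+1}$ for
all $n$. So $e$ is a family of embeddings whose arcs are the $b_n$. The only gaps which
give the list $(b_1,\ldots,b_k)$ and the morphism $f$ are
\[ g_r=\big\{b_n\ :\ n\leq|f^{-1}\{0,\ldots,r\}|\big\}, \]
and these satisfy $g_0\leq\cdots\leq g_p\leq g_0+1$.
\end{proof}

\section{Relation to topological Hochschild homology}\label{sec:THH}

\begin{theorem}[the invariant of the circle]\label{thm:main}
Let $\underline A$ be an objectwise cofibrant $\Ass$-algebra in $C$, with underlying
monoid $A$. There is a zig-zag, natural in $\underline A$,
\[ \T^1(\underline A\circ\omega;S^1)\xleftarrow{\ \sim\ }\hocolim\Phi(X_\bullet)
   \xrightarrow{\ \sim\ }\hocolim\Bcyc(A)\To THH(A) \]
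whose first two maps are weak equivalences. When $C$ is the category of symmetric
spectra, so is the third. For arbitrary $C$, the third map is a weak equivalence provided
that the unit of $A$ is a cofibration.
\end{theorem}
\begin{proof}
The first map is
\[ \hocolim\Phi(X_\bullet)\cong\Phi(\hocolim X_\bullet)\xrightarrow{\ \Phi(\pi)\ }\Phi(M), \]
a weak equivalence by \ref{obs:Phi} and \ref{prop:gaps}. The second is the homotopy
colimit of the simplicial map
\[ \Phi(X_p)\xrightarrow{\ \Phi(\lambda)\ }\Phi\big(\Ass(\omega-,c_p)\big)
   \xrightarrow{\ \varepsilon\ }\underline A(c_p)=\Bcyc(A)_p. \]
By \ref{obs:Phi}, \ref{prop:blocks}, and \ref{lem:yoneda}, this is a weak equivalence of
cofibrant objects for each $p$, so \ref{H1} applies.

The third map is that of \ref{H2}. In symmetric spectra, colimits and tensors with
simplicial sets are formed at each level in pointed simplicial sets. By \ref{H2} the map
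is then a level equivalence, and hence a stable equivalence. For general $C$, the $p$-th
latching map of $\Bcyc(A)$ is the product of $A$ with the $p$-fold pushout-product of the
unit of $A$. If the unit is a cofibration, then $\Bcyc(A)$ is Reedy cofibrant and \ref{H2}
applies again.
\end{proof}

\begin{observation}[the hypothesis on the unit]
The statement in \cite[chapter 9, section 4]{Andrade} does not mention the unit of $A$.
Its proof, however, invokes the last proposition of \cite[chapter 4]{Andrade}, which
assumes that the unit is a cofibration. Theorem \ref{thm:main} shows that this assumption
is unnecessary for symmetric spectra. The following example, which plays no part in the
proof, shows that it cannot be omitted for arbitrary $C$ if $THH$ is to mean the strict
realization.
\end{observation}

\begin{example}[a degenerate unit]
Let $C$ be the cartesian category of compactly generated spaces with the Str{\o}m model
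structure, in which every object is cofibrant. Give the group $A=\bigoplus_\NN\ZZ/2$ the
subspace topology from $\prod_\NN\ZZ/2$. It is countable and totally disconnected. Homotopy
colimits of spaces preserve weak homotopy equivalences without cofibrancy assumptions
\cite[appendix A]{DI}. Comparing $A$ with its underlying discrete group, we find that
$\hocolim\Bcyc(A)$ has countable homotopy groups. By the theorem, so does
$\T^1(\underline A\circ\omega;S^1)$.

The basis vectors $v_n$ of $A$ converge to $0$. So the $1$-simplices $(v_n,v_n)$ give loops
$\ell_n$ in $|\Bcyc(A)|$ which converge to the constant loop at $0$. For every
$J\subset\NN$, the loops $\ell_n$ with $n\in J$ can thus be concatenated to a single
continuous loop. Dropping the zeroth factor and taking $n$-th coordinates gives a map
$|\Bcyc(A)|\to B(\ZZ/2)$. It sends $\ell_n$ to the generator and every other $\ell_m$ to the
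constant loop, so it detects whether $n\in J$. Hence $\pi_1(|\Bcyc(A)|,0)$ is uncountable,
and $|\Bcyc(A)|$ is not equivalent to $\T^1(\underline A\circ\omega;S^1)$.
\end{example}

\begin{thebibliography}{GRW10}

\bibitem[And12]{Andrade}
R.~Andrade, \emph{From manifolds to invariants of $E_n$-algebras}, Ph.D. thesis, MIT,
arXiv:1210.7909.

\bibitem[AF15]{AF1}
D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds},
J. Topol. \textbf{8} (2015), 1045--1084.

\bibitem[AF21]{AF2}
D.~Ayala and J.~Francis, \emph{Traces for factorization homology in dimension 1},
arXiv:2105.01143.

\bibitem[BHM22]{BHM}
A.~J. Blumberg, M.~A. Hill, and M.~A. Mandell, \emph{Norms for compact Lie groups in
equivariant stable homotopy theory}, arXiv:2212.11404.

\bibitem[DI04]{DI}
D.~Dugger and D.~C. Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations},
Math. Z. \textbf{246} (2004), 667--689.

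\bibitem[DHK85]{DHK}
W.~G. Dwyer, M.~J. Hopkins, and D.~M. Kan, \emph{The homotopy theory of cyclic sets},
Trans. Amer. Math. Soc. \textbf{291} (1985), 281--289.

\bibitem[Elm93]{Elmendorf}
A.~D. Elmendorf, \emph{A simple formula for cyclic duality},
Proc. Amer. Math. Soc. \textbf{118} (1993), 709--711.

\bibitem[GRW10]{GRW}
S.~Galatius and O.~Randal-Williams, \emph{Monoids of moduli spaces of manifolds},
Geom. Topol. \textbf{14} (2010), 1243--1302.

\bibitem[Hir03]{Hirschhorn}
P.~S. Hirschhorn, \emph{Model categories and their localizations},
Mathematical Surveys and Monographs 99, Amer. Math. Soc., 2003.

\bibitem[HSS00]{HSS}
M.~Hovey, B.~Shipley, and J.~Smith, \emph{Symmetric spectra},
J. Amer. Math. Soc. \textbf{13} (2000), 149--208.

\bibitem[Lur17]{Lurie}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[NS18]{NS}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology},
Acta Math. \textbf{221} (2018), 203--409.

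\bibitem[PR02]{PR}
T.~Pirashvili and B.~Richter, \emph{Hochschild and cyclic homology via functor homology},
$K$-Theory \textbf{25} (2002), 39--49.

\bibitem[Rie14]{Riehl}
E.~Riehl, \emph{Categorical homotopy theory}, Cambridge University Press, 2014.

\bibitem[Seg73]{Segal}
G.~Segal, \emph{Configuration-spaces and iterated loop-spaces},
Invent. Math. \textbf{21} (1973), 213--221.

\end{thebibliography}

\end{document}
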